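\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\w}{\boldsymbol{w}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\uH}{\underline{H}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title[Ideal Classes of the Weyl Algebra]
{Ideal Classes of the Weyl Algebra:\\
a Short Proof of the Theorems of Berest and Wilson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berest and Wilson attach a pair of matrices to a right ideal of the Weyl
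algebra by taking cohomology on a quantum projective plane. They show
that the resulting map $\theta$ does not depend on the weights used to
define the plane, commutes with automorphisms, and inverts the map
$\omega$ that comes from the adelic Grassmannian. We give a short proof
of all these statements. A descending induction enlarges any ideal, by
finitely many dimensions, to a space on which the Weyl relation fails
by an operator of rank at most one. The quotient is then seen directly
to be the cohomology group in question, whatever the weights. The
argument needs no \v{C}ech complexes, derived categories or monads, and
it assumes neither that $\omega$ is bijective nor that the automorphism
group is transitive on the Calogero--Moser spaces.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives a new proof of the main results of \cite{BW2}, and can
be read without that paper at hand. We begin with the statements.

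Let $A=\C\langle x,y\rangle/(xy-yx-1)$ be the Weyl algebra and $Q$ its
quotient skew field. By an \emph{ideal} we mean a right $A$-module
isomorphic to a nonzero right ideal of $A$, or equivalently to a nonzero
finitely generated submodule of $Q$. Write $\RR$ for the set of
isomorphism classes of ideals. Write $\CC$ for the set of isomorphism
classes of triples $(V;\X,\Y)$, in which $\X$ and $\Y$ are endomorphisms
of a finite-dimensional space $V$ and
\begin{equation}\label{rank}
\operatorname{rank}\,([\X,\Y]+\I)\le 1 .
\end{equation}
Taking traces shows that the rank is $0$ only when $V=0$. In other
words, $A$ \emph{has no nonzero finite-dimensional modules}, a fact we
shall use repeatedly.

There are maps between $\RR$ and $\CC$ in both directions. The map
$\omega:\CC\to\RR$ of \cite{BW1} is obtained by composing a construction
of Wilson \cite{W}, from the theory of the KP hierarchy, with one of
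Cannings and Holland \cite{CH}. The map $\theta:\RR\to\CC$ of
\cite{BW2}, which adapts an idea of Le Bruyn \cite{LeB}, extends an
ideal $M$ to a sheaf $\M$ on a quantum projective plane and takes
$V=H^1(\M(-1))$. Both definitions are recalled below.

\begin{theorem}\label{Tinv}
The maps $\theta$ and $\omega$ are mutually inverse bijections.
\end{theorem}

The group $G=\Aut(A)$ acts on $\RR$ by $M\mapsto\sigma(M)$. By
\cite{D}, it is generated by the automorphisms
\begin{equation}\label{gens}
(x,y)\mapsto(x,\,y+f(x)),\qquad (x,y)\mapsto(x+f(y),\,y),
\end{equation}
where $f$ is a polynomial. On $\CC$ these act by sending $(\X,\Y)$ to
$(\X,\Y-f(\X))$ and $(\X-f(\Y),\Y)$, respectively.

\begin{theorem}\label{Tequi}
The map $\theta$ commutes with the action of $G$.
\end{theorem}

The quantum plane depends on a choice of positive integer weights
$\w=(w_1,w_2)$ for $x$ and $y$. So there is a map $\theta_{\w}$ for each
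$\w$, and $\theta=\theta_{(1,1)}$.

\begin{theorem}[Comparison theorem]\label{Tcomp}
We have $\theta_{\w}=\theta$ for every $\w$.
\end{theorem}

In \cite{BW2}, Theorem~\ref{Tcomp} comes from a calculation of
noncommutative \v{C}ech cohomology with two distinguished
representatives of an ideal. Theorem~\ref{Tequi} is deduced from it.
Theorem~\ref{Tinv} then follows from three results of \cite{BW1}:
$\omega$ is bijective, it is equivariant, and $G$ is transitive on the
triples of each dimension. Van den Bergh's appendix to \cite{BW2}
obtains Theorems~\ref{Tequi} and~\ref{Tcomp} and the bijectivity of
$\theta$ from Beilinson's derived equivalence and universal
localization. For classifications by monads see \cite{KKO} and
\cite{BGK}.

For the commutative ring $\C[x,y]$ no such tools are needed: one embeds
an ideal with finite codimension in a free module of rank one, and lets
$x$ and $y$ act on the quotient. Berest and Chalykh \cite{BC1} found the
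substitute for this free module. Let $F=\C\langle x,y\rangle$ be the
free algebra, and put
\[
c=xy-yx-1\in F .
\]
A right $F$-module is a vector space with two operators, and the
$A$-modules are the $F$-modules killed by $c$. We regard a triple
$(V;\X,\Y)$ as an $F$-module by $vx=\X v$, $vy=\Y v$. Then $c$ acts as
$-([\X,\Y]+\I)$, so (\ref{rank}) says that $\dim Vc\le1$.

\begin{definition}
An \emph{envelope} of an ideal $M$ is a right $F$-module $L$ containing
$M$ as a submodule of finite codimension, with a vector $e\in L$ such
that $Lc\subseteq\C e$ and the vectors $ex^iy^j$ $(i,j\ge0)$ form a
basis of $L$.
\end{definition}

The quotient $L/M$ is evidently a point of $\CC$. Our proof rests on the
following statement.

\begin{theorem}\label{Tenv}
Every ideal $M$ has an envelope. If $L$ is any envelope of $M$, then
$\theta_{\w}(M)\cong L/M$ for every $\w$.
\end{theorem}

This contains Theorem~\ref{Tcomp}. It also gives Theorem~\ref{Tequi} at
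once, because the substitutions (\ref{gens}) fix $c$.

The closest earlier work is \cite{BC1}. An envelope in our sense is the
degree zero part of an $A_\infty$-envelope in theirs; see also
\cite{BCE} and \cite{E}. The plan of passing between $\RR$ and $\CC$
through envelopes, the proof of equivariance by twisting, and the two
generators in (\ref{twogen}) are due to Berest and Chalykh. The idea of
starting from the associated graded ideal and lifting its embedding is
also theirs: it is carried out for arbitrary curves in \cite{BC2}, by
homological methods for deformed preprojective algebras. The use of
infinitesimal neighbourhoods of the line at infinity is taken from
\cite{BW2}, Section~6, and a geometric construction of envelopes is
given in the appendix to \cite{BC1}.

The simplification here comes from three places. First, we get an
envelope by extending $x$ and $y$ arbitrarily and lowering the degree of
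the error one step at a time. This uses only that a homogeneous
polynomial of positive degree lies in the ideal $(x,y)$; the
distinguished representatives, from which envelopes are built in
\cite{BC1}, play no part. Second, a suitable truncation of an envelope
is a true module over the homogeneous coordinate ring. That computes
$\theta_{\w}$ from a single exact sequence, and makes a separate proof
that $M$ determines $L$ unnecessary. Third, the envelope belonging to a
given $V\in\CC$ can be written down inside $\C(y)[x]\oplus V$, where
Wilson's Baker function is visible. Apart from the definitions of the
two maps and of the group action, the only substantial results we quote
are the standard ones in Theorem~\ref{AZ}.

Section~\ref{S2} recalls the definition of $\theta_{\w}$. In
Section~\ref{S3} we construct envelopes, first from ideals and then from
matrices. Section~\ref{S4} finishes the proof of Theorem~\ref{Tenv}, and
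Section~\ref{S5} deduces Theorems~\ref{Tequi} and~\ref{Tinv}.
Section~\ref{S6}, on which nothing else depends, recovers the remaining
main result of \cite{BW2}, the description of $\theta$ by distinguished
representatives.

\section{Quantum Planes and the Linear Data of an Ideal}\label{S2}

\subsection{Filtrations}
Fix $\w$ and put $|\w|=w_1+w_2$. Let $A_k$ be the span of the monomials
$x^iy^j$ with $w_1i+w_2j\le k$. Then $\gr A$ is the polynomial ring
$S=\C[\bar x,\bar y]$, graded by $\w$. A filtration of an ideal $M$ will
be increasing and exhaustive, with $M_kA_l\subseteq M_{k+l}$ and $M_k=0$
for $k\ll0$. Call it \emph{normalized} if $\gr M$ is isomorphic, as a
graded $S$-module, to an ideal of finite codimension in $S$.

\begin{lemma}\label{norm}
Every ideal has exactly one normalized filtration.
\end{lemma}

\begin{proof}
Embed $M$ in $A$. The symbols of elements of $M$ span a graded ideal of
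$S$, and dividing it by its greatest common divisor gives an ideal of
finite codimension. If that divisor has degree $s$, the filtration
$M_k=M\cap A_{k+s}$ is therefore normalized.

In any normalized filtration $\gr M$ is torsion-free, so
$\deg(ma)=\deg m+\deg a$. Any two nonzero elements of $M$ have a common
nonzero right multiple. Hence the degree functions of two normalized
filtrations differ by a constant $b$. Then $\dim S_k=\dim S_{k+b}$ for
large $k$, and $b=0$ because these dimensions are unbounded.
\end{proof}

\subsection{Cohomology}
The Rees algebra $\bs A=\bigoplus_kA_k$ has generators $X,Y,Z$ of
degrees $w_1,w_2,1$, corresponding to $x,y,1$. Its defining relations
say that $Z$ is central and $XY-YX=Z^{|\w|}$. It is an Ore extension of
$\C[Y,Z]$ with $\bs A/Z\bs A=S$, and is a Noetherian Artin--Schelter
regular algebra of dimension $3$ (see \cite{L}, Theorems~5.10 and~6.3).

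The category of sheaves on the quantum plane is the quotient of the
category of graded right $\bs A$-modules by the modules that are unions
of finite-dimensional submodules \cite{AZ}. Let $\pi$ be the quotient
functor, which is exact, and let $\bs N(p)$ be the shift with
$\bs N(p)_k=N_{k+p}$. For a sheaf $\mathcal F$ one sets
\[
H^i(\mathcal F)=\Ext^i(\pi\bs A,\mathcal F),\qquad
\uH^i(\mathcal F)=\bigoplus_kH^i(\mathcal F(k)).
\]
The $\uH^i$ are graded $\bs A$-modules, the maps in their long exact
sequences are $\bs A$-linear, and there is a natural map
$\nu:\bs N\to\uH^0(\pi\bs N)$.

\begin{theorem}[\cite{AZ}, Theorems 8.1 and 7.4]\label{AZ}
{\rm(a)} The map $\nu$ is bijective for $\bs N=\bs A$, and
$\uH^1(\pi\bs A)=0$.

{\rm(b)} If $\bs N$ is finitely generated, then $H^1(\pi\bs N(k))=0$ for
$k\gg0$.
\end{theorem}

We note two formal consequences.
\begin{itemize}
\item[(c)] \emph{The map $\nu$ is bijective for $\bs N=S$.} Apply (a) to
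the exact sequence $0\to\bs A(-1)\to\bs A\to S\to0$.
\item[(d)] \emph{If $\bs N$ is finitely generated, $\nu$ is surjective
in large degrees.} Write $\bs N$ as a quotient of a finitely generated
free module; apply (a) to the free module and (b) to the kernel.
\end{itemize}

\subsection{The Maps $\theta_{\w}$}
Give an ideal $M$ its normalized filtration, and put
$\bs M=\bigoplus_kM_k$. This is a shift of a right ideal of $\bs A$, so
it is finitely generated. The sheaf $\M=\pi\bs M$ is the canonical
extension of \cite{BW2}, the one that is trivial on the line at
infinity. By definition, $\theta_{\w}(M)$ is the space
$V(\w)=H^1(\M(-1))$ with the operators
\begin{equation}\label{theta}
\X(\w)v=v\cdot Z^{-w_1}X,\qquad \Y(\w)v=v\cdot Z^{-w_2}Y .
\end{equation}
This presupposes that multiplication by $Z$ identifies the spaces
$H^1(\M(k))$ for $-|\w|\le k\le-1$, and that the operators satisfy
(\ref{rank}). Both facts will come out of Section~\ref{S4}.

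\section{Construction of Envelopes}\label{S3}

\subsection{The Multiplication Table}
Let $e$ be a vector in an $F$-module $N$ with $Nc\subseteq\C e$. Put
$e_{ij}=ex^iy^j$, and define scalars $\lambda_{ij}$ by
$e_{ij}c=\lambda_{ij}e$. Since $yx=xy-1-c$, induction on $j$ gives
\begin{equation}\label{table}
e_{ij}\,y=e_{i,j+1},\qquad
e_{ij}\,x=e_{i+1,j}-j\,e_{i,j-1}-\sum_{l=0}^{j-1}\lambda_{il}\,e_{0,j-1-l}.
\end{equation}

Now let $L$ be an envelope of $M$. For any $\w$, let $L_k$ be the span
of the $e_{ij}$ with $w_1i+w_2j\le k$. By (\ref{table}), $x$ and $y$
raise this filtration by $w_1$ and $w_2$, and act on $\gr L=S$ as
multiplication by $\bar x$ and $\bar y$. For the filtration induced on
$M$, the ideal $\gr M\subseteq S$ has codimension $\dim L/M$. Hence
\begin{equation}\label{induced}
M_k=M\cap L_k\quad\text{is the normalized filtration of }M,
\text{ for every }\w .
\end{equation}

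\begin{lemma}\label{unique}
If $L$ is an envelope of $M$, the $F$-module $V=L/M$ determines the pair
$M\subseteq L$ up to isomorphism.
\end{lemma}

\begin{proof}
Write $\bar u$ for the class of $u\in L$ in $V$. As $Mc=0$, we have
$uc=\lambda(\bar u)e$ for some linear form $\lambda$ on $V$. The element
$cx^iy^j$ acts on $V$ by $v\mapsto\lambda(v)\bar e_{ij}$, and its trace
is $\lambda_{ij}$. So $V$ determines $L$, by (\ref{table}). A submodule
of $L$ killed by $c$ has zero image in $V$, that image being a
finite-dimensional $A$-module. Thus $M$ is the largest such submodule.
\end{proof}

\subsection{From Ideals to Envelopes}

\begin{proposition}\label{exist}
Every ideal $M$ has an envelope.
\end{proposition}

\begin{proof}
Take $\w=(1,1)$ and give $M$ its normalized filtration. Write
$S=\gr M\oplus U$, where $U$ is a finite-dimensional graded subspace,
and fix a homogeneous basis of $U$. Set $L=M\oplus U$ and
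$L_k=M_k\oplus U_{\le k}$, so that $\gr L=S$.

Call a pair $(\xi,\eta)$ of linear operators on $L$ \emph{admissible} if
they extend the actions of $x$ and $y$ on $M$, map each $L_k$ into
$L_{k+1}$, and induce multiplication by $\bar x$ and $\bar y$ on $S$.
Such pairs exist: send each basis vector $u$ of $U$ to any lifts of
$\bar xu$ and $\bar yu$. The \emph{defect}
\[
\gamma=\eta\xi-\xi\eta-1
\]
is the operator by which $c$ acts. It maps $L_k$ into $L_{k+1}$, since
$S$ is commutative. It vanishes on $M$, so $\gamma(L)\subseteq L_d$ for
some $d\ge0$. Choose the admissible pair to make $d$ as small as
possible. We claim that $d=0$.

Suppose $d\ge1$, so that $S_d=\bar xS_{d-1}+\bar yS_{d-1}$. Define
linear maps $\alpha,\beta:L\to L_{d-1}$, vanishing on $M$, by choosing
their values on each basis vector $u$ of $U$ so that
\begin{equation}\label{fix}
\gamma(u)+\eta\alpha(u)-\xi\beta(u)\in L_{d-1}.
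\end{equation}
If $\gamma(u)$ already lies in $L_{d-1}$, take $\alpha(u)=\beta(u)=0$.
If it does not, then $d-1\le\deg u$. So $\alpha$ and $\beta$ preserve
each $L_k$, and the pair $(\xi+\alpha,\eta+\beta)$ is admissible. Its
defect is
\[
(\gamma+\eta\alpha-\xi\beta)+\beta(\xi+\alpha)-\alpha(\eta+\beta).
\]
The first term takes values in $L_{d-1}$ by (\ref{fix}), and the other
two do so because $\alpha$ and $\beta$ do. This contradicts the choice
of $d$.

Thus $Lc\subseteq L_0=\C e$, where $e$ has symbol $1$. The vectors
$ex^iy^j$ have symbols $\bar x^i\bar y^j$, so they form a basis of $L$.
\end{proof}

\subsection{From Matrices to Envelopes}\label{model}
Let $(V;\X,\Y)\in\CC$. Choose $v_0\in V$ and a linear form $\lambda$ on
$V$ with $vc=\lambda(v)v_0$, that is,
\begin{equation}\label{moment}
\Y\X-\X\Y-\I=v_0\lambda .
\end{equation}
Let $\chi_{\X}$ and $\chi_{\Y}$ be the monic characteristic polynomials
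of $\X$ and $\Y$. Let $D=\C(y)[x]\subset Q$. The \emph{order} and
\emph{leading coefficient} of an element $\sum a_i(y)x^i$ of $D$ refer
to the highest power of $x$ that occurs. For $v\in V$ define a rational
function of $y$ by
\[
\mu(v)=\lambda\bigl((y\I-\Y)^{-1}v\bigr)\in\C(y),\qquad
\text{so that}\quad \mu(v)y-\mu(\Y v)=\lambda(v).
\]
Make $D\oplus V$ into an $F$-module by
\begin{equation}\label{action}
(a,v)x=(ax+\mu(v),\,\X v),\qquad (a,v)y=(ay,\,\Y v).
\end{equation}
Put $e=(1,v_0)$, $L_V=eF$ and $M_V=L_V\cap D$.

\begin{proposition}\label{build}
The module $M_V$ is an ideal, $L_V$ is an envelope of it, and
$L_V/M_V\cong V$. Moreover $P=e\chi_{\X}(x)$ lies in $M_V$, and for
every nonzero polynomial $\rho$ divisible by $\chi_{\Y}$ we have
\begin{equation}\label{twogen}
M_V=PA+\rho(y)A .
\end{equation}
\end{proposition}

\begin{proof}
From (\ref{action}) we get
$(a,v)c=(\mu(v)y-\mu(\Y v),\,vc)=\lambda(v)e$. By (\ref{table}), the
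$e_{ij}$ therefore span $L_V$. The first component of $e_{ij}$ is
$y^jx^i$ plus terms of lower order, so they are linearly independent.
The projection $L_V\to V$ has kernel $M_V$. Its image contains $v_0$, so
its cokernel is a finite-dimensional $A$-module, and hence zero.

By the Cayley--Hamilton theorem, $P$ and $e\rho(y)=(\rho(y),0)$ lie in
$M_V$. Up to scalars, their symbols in $\gr L_V=S$ are powers of
$\bar x$ and $\bar y$. So $PA+\rho(y)A$ has finite codimension in $L_V$,
and the quotient of $M_V$ by it is again a finite-dimensional
$A$-module. This proves (\ref{twogen}), which shows that $M_V$ is a
nonzero finitely generated submodule of $Q$.
\end{proof}

For example, if $\dim V=1$ and $\X=\Y=0$, then $\lambda(v_0)=-1$ and
$M_V=(x-y^{-1})A+yA$.

\section{The Comparison Theorem}\label{S4}

Let $L$ be an envelope of $M$, and let $\w$ be arbitrary. For $p\ge0$
put
\[
\bs N^p=\bigoplus_{k\ge-|\w|}L_{k+p}/L_k ,
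\]
and let $X,Y,Z$ act through $x,y,1$. Then $Z$ commutes with $X$ and $Y$,
while $XY-YX-Z^{|\w|}$ acts through $c$, from degree $k$ to degree
$k+|\w|$. But $k+|\w|\ge0$, so $Lc\subseteq L_0\subseteq L_{k+|\w|}$,
and this operator is zero. Hence $\bs N^p$ \emph{is a graded
$\bs A$-module}. For the same reason so is
$\bigoplus_{k\ge-|\w|}L/(M+L_k)$.

\begin{proposition}\label{H1}
There is an isomorphism of graded $\bs A$-modules
\[
\bigoplus_{k\ge-|\w|}H^1(\M(k))\;\cong\;\bigoplus_{k\ge-|\w|}L/(M+L_k).
\]
\end{proposition}

\begin{proof}
Since $\gr L=S$, there are exact sequences
\[
0\to\bs N^{p-1}\to\bs N^p\to S(p)_{\ge-|\w|}\to0 ,
\]
and $\bs N^0=0$. By (c) of Section~\ref{S2}, the left exactness of
$\uH^0$ and the snake lemma, induction on $p$ shows that
$\nu:\bs N^p\to\uH^0(\pi\bs N^p)$ is bijective in all degrees
$k\ge-|\w|$.

For large $k$ we have $L=M+L_k$. By (\ref{induced}), the sequence
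$0\to M_k\to M_{k+p}\to L_{k+p}/L_k\to0$ is then exact. This gives an
exact sequence of sheaves
\[
0\to\M\xrightarrow{\;Z^p\;}\M(p)\to\pi\bs N^p\to0 ,
\]
and hence, for $k\ge-|\w|$, exact sequences
\[
H^0(\M(k+p))\to L_{k+p}/L_k\to H^1(\M(k))\to H^1(\M(k+p))
\]
compatible with the action of $\bs A$. By (b) and (d) we can fix $p$ so
large that, for all $k\ge-|\w|$, the last term is zero, $M_{k+p}$ maps
onto the first term, and $L=M+L_{k+p}$. Then
\[
H^1(\M(k))\cong L_{k+p}/(M_{k+p}+L_k)\cong L/(M+L_k).\qedhere
\]
\end{proof}

If $-|\w|\le k\le-1$, then $L_k=0$. In this range, therefore, the
Proposition identifies each $H^1(\M(k))$ with $L/M$, in such a way that
$Z$ becomes the identity and $X,Y$ become $x,y$. The range contains
$-1-w_1$ and $-1-w_2$. So (\ref{theta}) makes sense, and
$\theta_{\w}(M)\cong L/M$. Together with Proposition~\ref{exist}, this
proves Theorems~\ref{Tenv} and~\ref{Tcomp}.

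\section{Proof of Theorem~\ref{Tequi} and Theorem~\ref{Tinv}}\label{S5}

\subsection{Equivariance}
Let $\sigma(x)=x$ and $\sigma(y)=y+f(x)$. The ideal $\sigma(M)$ is
isomorphic to the space $M$ with $x,y$ acting as $x,\,y-f(x)$. Make the
same change in an envelope $L$ of $M$. The action of $c$ is unaltered.
The vectors $ex^i(y-f(x))^j$ form a basis, because for $\w=(1,r)$ with
$r>\deg f$ their symbols are $\bar x^i\bar y^j$. We have thus obtained
an envelope of $\sigma(M)$, and on its quotient the pair $(\X,\Y)$ has
become $(\X,\Y-f(\X))$. The other generators in (\ref{gens}) are treated
in the same way, with $\w=(r,1)$. Theorem~\ref{Tequi} now follows from
Theorem~\ref{Tenv}.

\subsection{The Inverse of $\theta$}
By Theorem~\ref{Tenv} and Lemma~\ref{unique}, $\theta$ is injective. By
Theorem~\ref{Tenv} and Proposition~\ref{build}, $\theta(M_V)\cong V$. So
$\theta$ is bijective, with inverse $V\mapsto M_V$. It remains to see
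that $M_V$ represents $\omega(V)$.

We recall the definition of $\omega$. Identify $y$ with $z$ and $x$ with
$\partial/\partial z$, so that $D$ is the ring of differential operators
with rational coefficients. We write $a.f$ for the result of applying
$a\in D$ to a function $f$. Wilson \cite{W} assigns to $(V;\X,\Y)$ the
point $W\subset\C(z)$ of the adelic Grassmannian whose Baker function
is\footnote{The signs are those of \cite{BW2}, Section~7. The matrices
of \cite{BW1} are the transposes of ours, which does not affect the
determinant.}
\begin{equation}\label{baker}
\psi(t,z)=\exp(tz)\,\det\bigl(\I-(t\I-\X)^{-1}(z\I-\Y)^{-1}\bigr),
\end{equation}
and $\omega(V)$ is the class of the right $A$-module
\[
R_W=\{a\in D:\ a.\C[z]\subseteq W\}.
\]
All we need to know about $W$ is how it is specified by $\psi$ (see
\cite{BW1}, Section~5 and Corollary~6.4). There is a nonzero polynomial
$\rho$, which we may take divisible by $\chi_{\Y}$, such that
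$\rho\,\C[z]\subseteq W\subseteq\rho^{-1}\C[z]$. If $\mathcal H$ is the
ring of entire functions of $z$, then for generic $t$ the image of $W$
in the finite-dimensional space
\[
E=\rho^{-1}\C[z]/\rho\,\C[z]=\rho^{-1}\mathcal H/\rho\,\mathcal H
\]
is spanned by the classes of $\partial_t^i\psi(t,z)$, $i\ge0$.

\begin{lemma}\label{W}
We have $M_V.1=M_V.\C[z]=W$.
\end{lemma}

\begin{proof}
Put $B=t\I-\X$ and $C=z\I-\Y$. By (\ref{moment}),
$CB-\I=BC+v_0\lambda$. So the determinant in (\ref{baker}) equals
\[
\det(BC+v_0\lambda)/\det(BC)=1+\lambda(C^{-1}B^{-1}v_0)=1+\mu(B^{-1}v_0).
\]
By (\ref{action}), the first component of $ex^i$ is
$x^i+\sum_{l<i}\mu(\X^lv_0)x^{i-1-l}$. This operator multiplies
$\exp(tz)$ by $t^i+\mu\bigl((t^i\I-\X^i)B^{-1}v_0\bigr)$. As
$\chi_{\X}(\X)=0$, it follows that
\[
P.\exp(tz)=\chi_{\X}(t)\,\psi(t,z).
\]
The class of this function in $E$ is an entire function of $t$, so the
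span of all its derivatives at a point $t$ is independent of the point.
At a generic point that span is the image of $W$. At $t=0$ it is the
image of $P.\C[z]$. Hence $W=P.\C[z]+\rho\,\C[z]$, and the Lemma follows
from (\ref{twogen}), since $A.1=\C[z]$.
\end{proof}

In particular $M_V\subseteq R_W$. Equality is now a case of the theorem
of Cannings and Holland \cite{CH}, but it is quick to prove directly, by
the argument familiar from Kashiwara's lemma.

Let $T=D/M_V$. For each $a\in D$, a high power $g(y)$ of a common
denominator of the coefficients of $\rho^{-1}a$ satisfies
$ag(y)\in\rho A\subseteq M_V$. So every element of $T$ is killed by a
nonzero polynomial in $y$. If $a\in R_W$, then by Lemma~\ref{W} there is
an $m\in M_V$ with $(a-m).1=0$, that is, $a-m\in Dx$. Thus
$R_W/M_V\subseteq Tx$.

Suppose that $R_W/M_V\ne0$. It then contains an eigenvector of $y$, say
$ux\ne0$ with $u\in T$, $ux(y-s)=0$ and $s\in\C$. Let $g$ be the minimal
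polynomial of $y$ on $u$, which is not constant, and let $h$ be the
least common multiple of $g$ and $y-s$. Then
\[
0=uxh=u(hx+h')=uh',
\]
so $g$ divides $h'$. Since $h$ is $g$ or $(y-s)g$, this forces $g$ to
divide $g'$, which is impossible. Hence $R_W=M_V$, and
Theorem~\ref{Tinv} is proved.

\subsection*{Remark}
We did not use that $\omega$ is bijective or equivariant, so these
results of \cite{BW1} have been reproved along the way. It also follows
that the formulas given after (\ref{gens}) respect the relations in $G$,
since $\theta$ is a bijection that intertwines them with a group action.

\section{Distinguished Representatives}\label{S6}

Finally we recover Theorem~1.5 of \cite{BW2}. Given an ideal $M$, let
$M_y$ be a submodule of $D$ isomorphic to $M$ which meets $\C[y]$
nontrivially, and whose leading coefficients (with $0$) make up exactly
$\C[y]$. There is at most one. Indeed, if $qM_y$ is another, with
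$q\in Q$, then $qD=D$, so $q\in\C(y)$; and $q\C[y]=\C[y]$, so $q$ is
constant.

Let $\varrho_y:D\to A$ replace each coefficient of $\sum a_i(y)x^i$ by
its polynomial part, and let $r_y$ be its restriction to $M_y$. Right
multiplication by $x$ acts on $V_y=A/r_y(M_y)$. Define
$M_x\subset\C(x)[y]$, $\varrho_x$, $r_x$ and $V_x$ symmetrically, so
that $y$ acts on $V_x$. Write $M_y=\kappa M_x$, where $\kappa\in Q$ is
unique up to a constant factor. For $a\in A$ choose a nonzero polynomial
$g$ with $ag(y)\in r_x(M_x)$, and set
\[
\Phi(a)=\varrho_y\bigl(\kappa\cdot r_x^{-1}[ag(y)]\cdot g(y)^{-1}\bigr).
\]

\begin{theorem}
These objects are well defined, and $\Phi$ induces an isomorphism
$\phi:V_x\to V_y$. For every $\w$ there are isomorphisms
$\alpha_x:V(\w)\to V_x$ and $\alpha_y:V(\w)\to V_y$, carrying $\Y(\w)$
to the action of $y$ and $\X(\w)$ to the action of $x$ respectively,
such that $\alpha_y=\phi\,\alpha_x$.
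\end{theorem}

\begin{proof}
We may take $M=M_V$ and $L=L_V$. Let $\iota_y:L\to D$ be the first
projection. As $\iota_y(e_{ij})$ has leading term $y^jx^i$, all leading
coefficients in $\iota_y(L)$ are polynomials. Since $\iota_y(M)$
contains $\chi_{\Y}(y)$ and the monic operator $P$, it is $M_y$. The
functions $\mu(v)$ vanish at infinity, so by (\ref{action}) the map
$\tau_y=\varrho_y\iota_y:L\to A$ commutes with $x$. It therefore sends
the basis $ey^jx^i$ of $L$ to the basis $y^jx^i$ of $A$. So it is
bijective, and $\tau_y(M)=r_y(M_y)$.

Symmetrically, let $F$ act on $\C(x)[y]\oplus V$ by
\[
(a,v)x=(ax,\,\X v),\qquad
(a,v)y=\bigl(ay-\lambda((x\I-\X)^{-1}v),\,\Y v\bigr).
\]
Again $(a,v)c=\lambda(v)(1,v_0)$, so by (\ref{table}) there is a
homomorphism from $L$ to this module taking $e$ to $(1,v_0)$. Let
$\iota_x$ be its first component. As before, $\tau_x=\varrho_x\iota_x$
is a bijection $L\to A$ commuting with $y$, and we have $\iota_x(M)=M_x$
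and $\tau_x(M)=r_x(M_x)$.

On $M$ both $\iota_x$ and $\iota_y$ are $A$-linear, so
$\iota_y=\kappa\,\iota_x$ there, for a suitable choice of the constant
in $\kappa$. If $a=\tau_x(u)$, the condition on $g$ says that
$ug(y)\in M$, which holds for $g=\chi_{\Y}$. For any such $g$,
\[
\Phi(a)=\varrho_y\bigl(\kappa\,\iota_x(ug(y))\,g(y)^{-1}\bigr)
=\varrho_y\bigl(\iota_y(ug(y))\,g(y)^{-1}\bigr)=\tau_y(u).
\]
Thus $\Phi=\tau_y\tau_x^{-1}$. We take for $\alpha_x$ and $\alpha_y$ the
maps induced by $\tau_x$ and $\tau_y$ on $L/M\cong V(\w)$. A different
constant in $\kappa$ is absorbed by rescaling $\alpha_y$.
\end{proof}

\end{document}
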